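# The Crossing Theorem for Kinks with Non-Invertible Symmetry in d=1+1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the modified crossing relation proposed by Copetti, Córdova and Komatsu for kinks in two-dimensional theories with a spontaneously broken non-invertible symmetry. The hypotheses are wedge locality, positivity of the energy, a mass gap, and isolated, finitely degenerate particle masses. The symmetry is described by a subfactor of finite index. The masses are arbitrary, and neither integrability nor asymptotic completeness is required. The two channels are connected by analytic continuation at high energy.

## Introduction

Crossing symmetry asserts that two collision processes, related by exchanging incoming particles for outgoing antiparticles and vice versa, are described by boundary values of one analytic function. Together with unitarity, it is the basis of the S-matrix bootstrap. Bros, Epstein and Glaser [3] derived it for two-particle amplitudes with arbitrary masses, the continuation taking place outside a bounded region of the complex energy plane. Their theorem concerns particles created by local fields from a unique vacuum. In two dimensions there may be several vacua, and particles, called kinks, which interpolate between them. For these the theorem does not apply.

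Copetti, Córdova and Komatsu [6, 7] have argued that the usual relation must in fact be changed if the vacua are related by a non-invertible symmetry. Let $K_{ab}$ denote a kink with vacuum $a$ on its left and $b$ on its right, and let $\theta$ be the rapidity difference. They propose that

$$
S(K_{ab}K_{bc}\to K_{ab'}K_{b'c};\theta)=\sqrt{\frac{d_b\,d_{b'}}{d_a\,d_c}}\;S(K_{bc}K_{cb'}\to K_{ba}K_{ab'};i\pi-\theta), \tag{1}
$$

where $d_a$ is the quantum dimension of the vacuum $a$. Integrable amplitudes of this kind had appeared in [5, 26], and (1) is expected to hold without integrability. The derivation in [6] uses path integrals and assumes a reduction formula for kink operators, as pointed out in its footnote 14. The later arguments [12, 25] are also of a physical nature.

On the axiomatic side, kink sectors have been analyzed by Fredenhagen and Schlingemann [11, 23]. For a broken Abelian group, Rehren [22] proved a CPT theorem, and Niedermaier [20] derived the cyclic form factor equation from modular theory. Schroer [24] related crossing to the KMS property of wedge-localized operators which create only single particle states from the vacuum. His argument needs domain properties which exclude particle production, as shown by Borchers, Buchholz and Schroer [2]. We know of no model-independent proof of (1) in the literature.

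Two difficulties have to be overcome. Firstly, an operator which creates a kink is only localized in a wedge, so the retarded functions used in [3] are not available. Secondly, the boosts in a kink sector can be multiplied by a character. This changes the amplitudes by powers of $e^{\theta}$ with imaginary exponents, and hence changes the constant in (1). One therefore has to identify the boosts which are compatible with the symmetry.

In the present paper we prove (1), and its analogue for all two-particle amplitudes, in the sense of Bros, Epstein and Glaser. Each mixture $\sum w_a\omega_a$ of the vacuum states defines boosts through its modular group. We show that crossing holds for these boosts with the factor $(w_bw_{b'}/w_aw_c)^{1/2}$, and that they commute with the symmetry if $w_a=d_a$. We make no statement about analyticity at low energy, where bound state poles and anomalous thresholds may occur.

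The restriction of the Tomita operator to a mass shell is taken from [2]. For its use in charged sectors, where it is a relative Tomita operator, see Mund [19]. Quantum dimensions were found in the relative modular operators of localized charges by Longo [17].

The article is organized as follows. Section 1 fixes the setting. In Section 2 we find the boosts which commute with the symmetry. In Section 3 we approximate single particle generators by bounded elements of the wedge algebra. In Section 4 we show that these operators create scattering states at high energy, with exponentially small error. Section 5 contains the main results, Theorems 5.1 and 5.2. An estimate for oscillatory integrals is deferred to the appendix.

## 1 General Setting and Assumptions

We write $p_\pm=p^0\pm p^1$, $\ell=(1,1)$ and $\ell'=(1,-1)$, so that $p\cdot\ell=p_-$ and $p\cdot\ell'=p_+$. The closed right wedge is $W=\mathbb R_+\ell-\mathbb R_+\ell'$. The boost $\Lambda(\beta)$ multiplies $\ell$ by $e^\beta$ and $\ell'$ by $e^{-\beta}$. Scalar products are antilinear on the left.

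**Wedge Algebra.** A separable Hilbert space $\mathcal H$ carries translations $U(x)=e^{iP\cdot x}$ with spectrum in the closed forward cone. We put $\alpha_x=\mathrm{Ad}\,U(x)$. The operators localized in $W$ form a von Neumann algebra $\mathcal M$ with
$$\alpha_x(\mathcal M)\subset\mathcal M,\qquad x\in W .$$
Thus $\alpha_x(\mathcal M)$ commutes with $\alpha_{x'}(\mathcal M')$ if $x-x'\in W$. No other form of locality is used.

The invariant vectors have a finite orthonormal basis $\Omega_a$, with vector states $\omega_a$. The vector $\Omega=\sum_a\Omega_a$ is cyclic and separating for $\mathcal M$. The vacuum at right infinity is measured by mutually orthogonal, translation invariant projections $R_a\in\mathcal M$ with $R_a\Omega=\Omega_a$.

**Kink Sectors.** Let $J,\Delta$ be the modular objects of $(\mathcal M,\Omega)$. By Borchers' theorem [1],
$$\Delta^{it}U(x)\Delta^{-it}=U(\Lambda(-2\pi t)x),\qquad JU(x)J=U(-x). \tag{2}$$
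Hence $\Delta^{it}$ preserves the invariant vectors. Since $\Omega$ is separating, the modular group preserves the span of the $R_a$, and by continuity it fixes each $R_a$. The projections $L_a=JR_aJ\in\mathcal M'$ therefore satisfy $L_a\Omega=\Omega_a$. We put
$$\mathcal H_{ab}=L_aR_b\mathcal H=\overline{R_b\mathcal MR_a\Omega}.$$
This is the sector with left vacuum $a$ and right vacuum $b$.

The setting is modelled on the theory of soliton sectors [11, 23]. The corners $R_a\mathcal MR_a$ are the observables of the right wedge in the vacuum $a$, and the other corners change the right vacuum.

**Boosts.** Given weights $w_a>0$, the vector $\Omega_w=\sum\sqrt{w_a}\,\Omega_a$ has modular conjugation $J$ and modular operator
$$\Delta_w=\frac{w_b}{w_a}\,\Delta\quad\text{on }\mathcal H_{ab}. \tag{3}$$
By (2), the group $V_w(\beta)=\Delta_w^{-i\beta/2\pi}$ extends $U$ to a representation of the Poincaré group. It preserves $\mathcal M$ and fixes every $\Omega_a$. For $A\in R_b\mathcal MR_a$ we have
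$$A^*\Omega=\sqrt{w_a/w_b}\;J\Delta_w^{1/2}A\Omega . \tag{4}$$

**Particles.** Fix $w$, and let $m>0$ be an eigenvalue of the mass operator $M$ on $\mathcal H_{ab}$. By the Stone–von Neumann theorem, the eigenspace is $L^2(\mathbb R,d\theta)\otimes\mathcal K^m_{ab}$, with
$$p_\pm=me^{\pm\theta},\qquad (V_w(\beta)\psi)(\theta)=\psi(\theta-\beta).$$
Since $J$ commutes with $P$ and $V_w$, it acts pointwise by an anti-unitary map $v\mapsto\bar v$ from $\mathcal K^m_{ab}$ onto $\mathcal K^m_{ba}$, with $\bar{\bar v}=v$. This map defines antiparticles, so no charge conjugation matrices will appear.

**Assumptions.** Our first assumption is in force throughout.

**Assumption 1 (Massive spectrum).** *The spectrum of $P$ lies in $\{0\}\cup\{p^2\ge\mu_0^2\}$ for some $\mu_0>0$. For each particle under consideration, $m$ is isolated in the spectrum of $M$ on $\mathcal H_{ab}$, and $\mathcal K^m_{ab}$ is finite-dimensional.*

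As in [18], we describe a symmetry by its subalgebra of invariant operators and the average onto it. The second assumption is used only in Section 2 and from Theorem 5.2 on.

**Assumption 2 (Finite symmetry).** *$\mathcal M$ is a factor, and $\mathcal N\subset\mathcal M$ is a subfactor whose relative commutant is spanned by the $R_a$. There is a faithful normal conditional expectation $E:\mathcal M\to\mathcal N$ of finite index which commutes with $\alpha_x$ for $x\in W$.*

The *symmetry algebra* and the *quantum dimensions* of the vacua are
$$\mathcal S=\mathcal N'\cap(J\mathcal NJ)',\qquad d_a=[R_a\mathcal MR_a:\mathcal NR_a]_0^{1/2}, \tag{5}$$
where $[\;:\;]_0$ is the minimal index. The algebra $\mathcal S$ is finite-dimensional and contains the $R_a$ and $L_a$.

A fusion category symmetry corresponds to an inclusion of depth two. Then $\mathcal S$ is a weak Hopf algebra [21], playing the role of the algebra of topological lines which acts on kinks in [7, 8]. The irreducible $\mathcal N$–$\mathcal M$ bimodules $R_a\mathcal H$ are the simple objects of the module category of vacua. Their dimensions $d_a$ form its Perron–Frobenius vector, so they are the numbers in (1). We shall not need depth two.

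For an example, take a massive theory with a unique vacuum, wedge algebra $\mathcal F$ and a faithful finite internal symmetry group $G$. Let $X=\bigoplus X_a$ be the sum of the irreducible representations of $G$. Then $\mathcal M=(\mathcal F\otimes\mathrm{End}\,X)^G$ and $\mathcal N=\mathcal F^G$ describe the gauged theory. Its $\mathrm{Rep}\,G$ symmetry is completely broken, and $d_a=\dim X_a$.

## 2 The Boosts which Commute with the Symmetry

We begin with the algebraic part of the argument. It rests on the following facts about finite index subfactors [13, 15, 16].

- The minimal expectation is tracial on the relative commutant.
- Its value on a minimal projection of the relative commutant is proportional to the square root of the minimal index of the reduced inclusion.
- Its composition with the dual expectation is again minimal.

**Proposition 2.1.** *Let Assumption 2 hold. Then $\mathcal S$ commutes with the translations and with the boosts $V_d$ belonging to the weights $w_a=d_a$.*

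*Proof.* All faithful normal expectations onto $\mathcal N$ are of the form $E(D\,\cdot\,D)$ with $D$ in the span of the $R_a$. They all commute with $\alpha_x$, $x\in W$, so we may take $E$ to be the minimal one. Then $w_a:=E(R_a)=d_a/\sum_b d_b$. Put $\omega=\sum w_a\omega_a$.

We first show that $\omega\circ E=\omega$. For $A\in\mathcal M$, the mean ergodic theorem and the mass gap give
$$\frac1T\int_0^T\alpha_{t\ell}(A)\,dt\;\Omega\longrightarrow\sum_b\omega_b(A)\,\Omega_b .$$
Since $\Omega$ is separating, the averages converge strongly to $\sum_b\omega_b(A)R_b$. The state $\omega\circ E$ is normal and invariant under $\alpha_{t\ell}$. Hence $\omega(E(A))=\sum_b\omega_b(A)w_b=\omega(A)$.

By Takesaki's theorem [27], $\mathrm{Ad}\,\Delta_w^{it}$ now preserves $\mathcal N$ and fixes the projection $e_{\mathcal N}$ onto $\overline{\mathcal N\Omega_w}$. Consider the basic construction
$$\mathcal M_1=J\mathcal N'J=(\mathcal M\cup\{e_{\mathcal N}\})'',$$
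the dual expectation $E_1:\mathcal M_1\to\mathcal M$, and the faithful state $\omega_1=\omega\circ E_1$. For $A,B\in\mathcal M$,
$$\omega_1(e_{\mathcal N}Ae_{\mathcal N}B)=(\mathrm{Ind}\,E)^{-1}\,\omega\big(E(A)E(B)\big)=\omega_1(Ae_{\mathcal N}Be_{\mathcal N}).$$
So the modular group of $\omega_1$ fixes $e_{\mathcal N}$. It also extends the modular group of $\omega$, and therefore equals $\mathrm{Ad}\,\Delta_w^{it}$ on $\mathcal M_1$.

This group preserves $\mathcal S=\mathcal N'\cap\mathcal M_1$. By the KMS condition, its restriction is the modular group of $\omega_1|_{\mathcal S}=E\circ E_1|_{\mathcal S}$. That state is a trace because $E\circ E_1$ is minimal. Hence $\mathcal S$ commutes with $V_d$.

Finally, $U(x)$ commutes with $e_{\mathcal N}$, so $\alpha_x(\mathcal M_1)\subset\mathcal M_1$ for $x\in W$. Let $X\in\mathcal S$, let $x\in W$ be lightlike, and write $\|Y\|_1^2=\omega_1(Y^*Y)$. Boost invariance of $X$ and $\omega_1$ gives
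$$\|\alpha_x(X)-X\|_1=\|\alpha_{\Lambda(\beta)x}(X)-X\|_1 .$$
The right side tends to zero when $\Lambda(\beta)x\to0$. Thus $\alpha_x(X)=X$, and such $x$ generate all translations. $\square$

For $w=d$, the symmetry therefore acts on single particle wave functions by matrices which do not depend on the rapidity. This is the convention of [6, Eq. (20)].

## 3 Approximate Generators on the Single Particle Space

From now on $w$ is arbitrary and $V=V_w$. We construct elements of $\mathcal M$ which create a prescribed single particle vector up to an exponentially small error, at the cost of an exponentially large norm.

If $h(p)=\int e^{ip\cdot x}d\mu(x)$ for a finite complex measure $\mu$, we write $\|h\|_*$ for the total variation of $\mu$ and put $A(h)=\int\alpha_x(A)\,d\mu(x)$. Then
$$\|A(h)\|\le\|h\|_*\|A\|,\qquad A(h)\Omega=h(P)A\Omega,\qquad A(h)^*=A^*(h^\dagger),$$
where $h^\dagger(p)=\overline{h(-p)}$. Suppose that $h$ extends to a bounded holomorphic function on the tube $\mathrm{Im}\,p_+<0<\mathrm{Im}\,p_-$. Then $\mu$ is carried by $W$, so $A\in\mathcal M$ implies $A(h)\in\mathcal M$. One such function is
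$$g(p_+)=\frac{ip_+}{(1+ip_+)^2}=\frac{iy}{(y+i)^2},\qquad y:=\frac1{p_+}.$$
It satisfies $g^\dagger=g$.

**Proposition 3.1.** *Let $v\in\mathcal K^m_{ab}$ and $v^\sharp=\sqrt{w_a/w_b}\,\bar v$. There are $C>0$, $q<1$ and operators $A_n\in R_b\mathcal MR_a$, $n\ge4$, with*
$$\|A_n\|\le C\,3^n,\qquad \|A_n\Omega-gv\|+\|A_n^*\Omega-gv^\sharp\|\le Cq^n .$$
*The components of mass $m$ of $A_n\Omega$ and $A_n^*\Omega$ are exactly $gv$ and $gv^\sharp$.*

*Proof.* Put
$$\rho(p)=\sqrt{ip_+}\sqrt{-ip_-},\qquad f=\frac{4m\rho}{(m+\rho)^2},$$
with principal square roots. On the closed tube $\mathrm{Re}\,\rho\ge0$, so $|f|\le2$. Moreover $f^\dagger=f$. On the forward cone $\rho$ is the mass. Hence $f=1$ on the mass shell, and $0\le f\le q<1$ on the rest of the spectrum in $\mathcal H_{ab}$ and $\mathcal H_{ba}$.

Let $h_{n,\beta}(p)=f(p)^n\,g(p_+)\,g(e^{-\beta}p_+)$. We claim that
$$\int\|h_{n,\beta}\|_*\,d\beta\le C\,3^n. \tag{6}$$
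For $i+j\le2$ we have $|p_+^ip_-^j\partial_+^i\partial_-^jf^n|\le Cn^2|f|^n$. On the set $\frac12\le|p_+|\le2$ we also have $|f|\le C\min(|p_-|^{1/2},|p_-|^{-1/2})$. So $f^n$ has Sobolev $H^2$ norm at most $Cn^22^n$ on this set.

The $H^2(\mathbb R^2)$ norm dominates $\|\cdot\|_*$. Decompose $h_{n,\beta}$ smoothly into pieces with $|p_+|\sim2^j$, and use that $f$ and $\|\cdot\|_*$ are boost invariant. The $j$-th piece then has norm at most $C3^n2^{-|j|}e^{-|\beta-j\log2|}$. This proves (6).

For $A\in R_b\mathcal MR_a$ we now define
$$A_n=\int d\beta\;\big(V(\beta)AV(\beta)^*\big)(h_{n,\beta})\in R_b\mathcal MR_a .$$
Then $\|A_n\|\le C3^n$. Also $A_n\Omega=f(P)^n\Psi$ with $\Psi$ independent of $n$. If $\psi_A$ denotes the component of mass $m$ of $A\Omega$, the corresponding component of $\Psi$ is $gv_A$, where
$$v_A=\int g(me^\theta)\,\psi_A(\theta)\,d\theta .$$
The vectors $v_A$ form a dense subspace of $\mathcal K^m_{ab}$, hence all of it. We choose $A$ with $v_A=v$. Since $h_{n,\beta}^\dagger=h_{n,\beta}$, the operator $A_n^*$ arises from $A^*$ by the same construction. It remains to compute $v_{A^*}$.

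The vector $\psi_A$ is in the domain of $\Delta_w^{1/2}=V(i\pi)$. So it belongs to the Hardy space of the strip $-\pi<\mathrm{Im}\,\theta<0$, as does $g(me^\theta)$. By (4),
$$\psi_{A^*}(\theta)=\sqrt{w_a/w_b}\;\overline{\psi_A(\theta-i\pi)} .$$
Shifting the contour in the integral for $v_A$, and using $g^\dagger=g$, gives $v_{A^*}=\sqrt{w_a/w_b}\,\bar v$. $\square$

## 4 Scattering States

Two-particle scattering theory needs only wedge localization [2, 9]. We recall the construction in the presence of several vacua, and then compare it with the operators of Section 3.

For a particle of type $(m;a,b)$, let $h\in C_c^\infty$ be supported in the open forward cone, meeting the spectrum in $\mathcal H_{ab}$ only in the mass shell. Put
$$h_t(p)=e^{it(\sqrt{p^2}-m)}h(p).$$
Choose $h'$ likewise for a particle of type $(m';b,c)$. For $B\in L_a\mathcal M'L_b$ and $A\in R_c\mathcal MR_b$, let $B_t=B(h_t)$ and $A_t=A(h'_t)$. The single particle vectors $\eta=B_t\Omega$ and $\psi=A_t\Omega$ do not depend on $t$.

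**Lemma 4.1.** *If all rapidities in $\mathrm{supp}\,h'$ exceed those in $\mathrm{supp}\,h$, the limit*
$$(\eta\times\psi)^{\rm out}=\lim_{t\to\infty}B_tA_t\Omega=\lim_{t\to\infty}B_t\psi$$
*exists. For the opposite order, the limit $t\to-\infty$ defines $(\eta\times\psi)^{\rm in}$. These maps extend to isometries on the correspondingly ordered two-particle wave functions. They intertwine $U$ and $V$, and*
$$J(\eta\times\psi)^{\rm out}=(J\psi\times J\eta)^{\rm in}. \tag{7}$$

*Proof.* The norms of $A_t$, $B_t$ and their $t$-derivatives grow polynomially. Up to rapidly decreasing errors, these operators are averages of translates by $tp/\sqrt{p^2}$, with $p$ near the support of $h'$ or $h$. Hence their mutual commutators decrease rapidly in the stated limits. Since $\dot A_t\Omega=\dot B_t\Omega=0$, the limits exist. They equal both $\lim B_t\psi$ and $\lim A_t\eta$, and so depend only on $\eta$ and $\psi$. Covariance and (7) follow from the definition of $h_t$ and (2).

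To compute scalar products, decompose $h$ and $h'$ into pieces of small support. An ordered pair of momenta is determined by its sum, so only neighbouring pieces contribute. For these,
$$\langle B_tA_t\Omega,\tilde B_t\tilde A_t\Omega\rangle-\langle\tilde B_t^*B_t\Omega,A_t^*\tilde A_t\Omega\rangle\to0 .$$
By the mass gap, $A_t^*\tilde A_t\Omega=\langle\psi,\tilde\psi\rangle\Omega_b$, and similarly for $B$. This gives isometry. $\square$

**Amplitudes.** Consider
$$v_1\in\mathcal K^{m_1}_{ab},\quad v_2\in\mathcal K^{m_2}_{bc},\quad v_3\in\mathcal K^{m_3}_{ab'},\quad v_4\in\mathcal K^{m_4}_{b'c}. \tag{8}$$
By Poincaré invariance there is a measurable function $T(s)=T(v_1v_2\to v_3v_4;s)$ of $s=(p_1+p_2)^2$ such that, for scalar wave functions $\varphi_i$,
$$\big\langle(\varphi_3v_3\times\varphi_4v_4)^{\rm out},(\varphi_1v_1\times\varphi_2v_2)^{\rm in}\big\rangle=\int d\Pi\;T(s)\,\varphi_1\varphi_2\overline{\varphi_3\varphi_4}. \tag{9}$$
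Here $\theta_1>\theta_2$, $\theta_4>\theta_3$, and $d\Pi=\delta(Q_+)\delta(Q_-)\prod d\theta_i$ with $Q=p_1+p_2-p_3-p_4$. Isometry implies $|T(s)|\le Cs$.

**The Main Estimate.** Let $\lambda>0$, $N\in\mathbb N$, and let $r_0,\epsilon_0$ be small constants. A *profile* is a function $\phi\in C_c^\infty(-r_0,r_0)$ with
$$|\phi^{(j)}|\le(\epsilon_0\lambda)^j,\qquad 0\le j\le N .$$
We shall use the even cutoffs $\chi_N\in C_c^\infty(-2,2)$ of [14, Thm. 1.4.2]. They satisfy $0\le\chi_N\le1$, $\chi_N=1$ on $[-1,1]$, and $|\chi_N^{(j)}|\le(CN)^j$ for $j\le N$. The term *order* is defined in the appendix.

**Proposition 4.2.** *Let $v\in\mathcal K^m_{bc}$, $v'\in\mathcal K^{m'}_{ab}$ and $v''\in\mathcal K^{m''}_{a'c}$. For every sufficiently small $r_0$ there are $\epsilon_0,\nu,C>0$ such that the following holds whenever $C\le N\le\epsilon_0\lambda$. Let $\phi_0$ be a real even profile, and put*
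$$F=(iy)^3\phi_0(y)e^{i\lambda y},\qquad y=1/p_+ . \tag{10}$$
*Then there is $A\in\mathcal M$ such that, for all profiles $\phi',\phi''$, the vectors $\xi=\phi'(p_--1)v'$ and $\eta=\phi''(p_--1)v''$ satisfy*
$$\|A\xi-(\xi\times Fv)^{\rm out}\|+\|A^*\eta-(\eta\times Fv^\sharp)^{\rm out}\|\le C\lambda^4\,2^{-\nu N}.$$

*Proof.* Put
$$L=\epsilon_0\lambda,\qquad \tau=\frac{\lambda}{2m^2},\qquad \vartheta_t=\Big(\frac{\tau}{2t}\Big)^N\quad(t\ge\tau).$$
We may assume $\tau\ge1$. We fix $r_0$ first and $\epsilon_0$ afterwards.

*Step 1: the slow particle.* Let $\hat p$ be the point of the $m'$-shell with $\hat p_-=1$, and let $\hat x=\hat p/\hat p^0$. The vector $\ell-\hat x$ is interior to $W$. Choose $\epsilon>0$ such that $x-x'\in W$ whenever $|x-\ell|\le2\epsilon$ and $|x'-\hat x|\le\epsilon$.

Proposition 3.1, applied to $\bar v'$ and followed by conjugation with $J$, gives $B\in L_a\mathcal M'L_b$ such that $B\Omega$ has the component $\bar gv'$ on the mass shell. Let
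$$h(p)=\phi'(p_--1)\;\chi_N\Big(\frac{p_+-m'^2}{2m'^2r_0}\Big)\Big/\,g(-p_+),\qquad B_t=B(h_{tm'/\hat p^0}).$$
For small $r_0$ we have $B_t\Omega=\xi$. The function $h$ has order $CL$ in each variable.

The density at $x$ of the measure defining $B_t$ is an oscillatory integral with phase
$$\frac{tm'}{\hat p^0}\big(\sqrt{p^2}-m'\big)-p\cdot x .$$
Let $|x-t\hat x|\ge\epsilon t$. If $r_0$ is small, one of the two partial derivatives of the phase has modulus at least $c|x-t\hat x|$ on a fixed complex neighbourhood of $\mathrm{supp}\,h$. By Lemma A.1, the density is at most $C(CL/|x-t\hat x|)^N$.

For small $\epsilon_0$, the measure therefore has variation at most $Ct^2\vartheta_t$ outside the ball $|x-t\hat x|\le\epsilon t$. Its total variation is at most $Ct^2$. The same bounds hold for $\dot B_t$.

*Step 2: the fast particle.* Let $A_n$ belong to $v$ by Proposition 3.1, and put
$$\phi_1(y)=-y^2(y+i)^2\phi_0(y),\qquad G_t=\phi_1(y)\,e^{i(\lambda-m^2t)y},\qquad A_{n,t}=\alpha_{t\ell}\big(A_n(G_t)\big).$$
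On the mass shell, $e^{itp_-}G_t\,g=F$. Thus
$$\|A_{n,t}\Omega-Fv\|\le Cq^n. \tag{11}$$

As a function of $p_+$, the amplitude $\phi_1(1/p_+)$ is supported in $|p_+|\ge1/r_0$ and has order $CL$ with majorant $Cp_+^{-2}$. The measure of $G_t$ lives on the line $\mathbb R\ell'$. Its density at $x'\ell'$ is an oscillatory integral with phase $(\lambda-m^2t)/p_+-x'p_+$.

For $t\ge\tau$ we have $|\lambda-m^2t|\le m^2t$. If $|x'|\ge\epsilon t$ and $r_0$ is small, the derivative of the phase therefore has modulus at least $|x'|/2$ on the complex unit neighbourhood of the support. By Lemma A.1, the measure has variation at most $Ct\vartheta_t$ in $|x'|\ge\epsilon t$, and total variation at most $Ct$.

The central parts of $A_{n,t}$ and $B_t$ commute by the choice of $\epsilon$. Hence
$$\|[B_t,A_{n,t}]\|+\|[\dot B_t,A_{n,t}]\|\le C\,3^n\,t^3\vartheta_t,\qquad t\ge\tau. \tag{12}$$

*Step 3: comparison with the scattering state.* Let $n(t)$ be the largest integer with $3^{n(t)}\le\vartheta_t^{-1/2}$. Then $q^{n(t)}\le C\vartheta_t^\nu$ for some $\nu\in(0,\frac12]$. Since $\dot B_t\Omega=0$, the bounds (11) and (12) give
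$$\|\dot B_t\,Fv\|\le Ct^3\vartheta_t^\nu .$$
All estimates hold uniformly if $G_t$ and $F$ are multiplied by $\chi_N(p_+/R)$ with $R\ge1$. For the truncated vector, Lemma 4.1 identifies the limit of $B_tFv$. Integrating over $t\ge\tau$ and letting $R\to\infty$, we obtain
$$\|B_\tau Fv-(\xi\times Fv)^{\rm out}\|\le C\lambda^42^{-\nu N}.$$
With $n=n(\tau)$, the bounds (11) and (12) also give
$$\|A_{n,\tau}\xi-B_\tau Fv\|\le C\lambda^32^{-\nu N}.$$

Since $G_t^\dagger=G_t$, the same argument applies to $A_{n,t}^*$, $v^\sharp$ and $\eta$. So $A_{n,\tau}$ satisfies the claimed estimate. It remains to approximate it by an element of $\mathcal M$.

*Step 4: exact localization.* We have $G_\tau=\phi_1(y)e^{i\lambda y/2}$. The Fourier transform of $\phi_1$ and its first two derivatives are bounded at frequency $k$ by $C(CL/|k|)^N$. Split $\phi_1=\phi_2+\phi_3$ smoothly, so that $\phi_2$ contains only frequencies $|k|\le\lambda/2$ and $\phi_3$ only frequencies $|k|\ge\lambda/4$. For small $\epsilon_0$,
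$$\sup_y\,(1+y^2)\big(|\phi_3|+|\phi_3'|\big)\le C\lambda^22^{-N}.$$
For any Schwartz function $\phi$,
$$\|\phi(1/p_+)\|_*\le|\phi(0)|+C\|\phi(1/p_+)-\phi(0)\|_{H^1(\mathbb R)}\le C\sup_y\big(|\phi|+(1+y^2)|\phi'|\big).$$
Hence $G=\phi_2(y)e^{i\lambda y/2}$ satisfies $\|G-G_\tau\|_*\le C\lambda^32^{-N}$.

The function $G$ is bounded and holomorphic for $\mathrm{Im}\,y>0$, that is, for $\mathrm{Im}\,p_+<0$. Therefore $A=\alpha_{\tau\ell}(A_n(G))$ lies in $\mathcal M$. Since $3^n\le2^{N/2}$, we have $\|A-A_{n,\tau}\|\le C\lambda^32^{-N/2}$. $\square$

## 5 The Crossing Theorem

We now apply locality to two of the operators just constructed. The result is a bound on a Gaussian Fourier transform of the amplitude, which implies analyticity by the criterion of Bros and Iagolnitzer [4].

In two dimensions, $u=(p_2-p_4)^2$ is an algebraic function of $s$. We denote by $u(s)$ the branch with
$$u(s)=-s+\textstyle\sum_i m_i^2+O(1/s).$$
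It is holomorphic for large $|s|$ and real on the real axis. For the particles (8), we abbreviate
$$T^c(u)=T(\bar v_1v_3\to v_2\bar v_4;u),\qquad \kappa=\sqrt{\frac{w_b\,w_{b'}}{w_a\,w_c}} .$$

**Theorem 5.1 (Crossing for arbitrary weights).** *Let Assumption 1 hold. There are $s_0>0$ and a holomorphic function $\mathbf T$ on $\{|s|>s_0,\ \mathrm{Im}\,s>0\}$, with $|\mathbf T(s)|\le C|s|$, whose non-tangential boundary values are almost everywhere*
$$\mathbf T(s)=T(s)\quad(s>s_0),\qquad \mathbf T(s)=-\kappa\,\overline{T^c(u(s))}\quad(s<-s_0).$$

*Proof. Step 1: locality.* Let $\xi=\phi'(p_--1)v_3$ and $\eta=\phi''(p_--1)v_2$. Apply Proposition 4.2 to $v_4$, obtaining $A\in\mathcal M$. Apply it also to $\bar v_1$, with the slow particles $J\eta$ and $J\xi$, obtaining $\tilde A\in\mathcal M$. Put $B=J\tilde AJ\in\mathcal M'$.

We take $N=\lfloor\delta\lambda\rfloor$, with $\delta>0$ to be fixed below. By (7), up to errors $O(e^{-c\lambda})$ in norm,
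$$A\xi\simeq(\xi\times Fv_4)^{\rm out},\qquad A^*\eta\simeq\sqrt{w_{b'}/w_c}\,(\eta\times F\bar v_4)^{\rm out},$$
$$B\eta\simeq(\bar Fv_1\times\eta)^{\rm in},\qquad B^*\xi\simeq\sqrt{w_b/w_a}\,(\bar F\bar v_1\times\xi)^{\rm in}.$$
The vectors on the right have bounded norms. Since $A^*$ commutes with $B$,
$$\langle A\xi,B\eta\rangle=\langle B^*\xi,A^*\eta\rangle .$$

Insert (9) on both sides. On the right, reverse the signs of $p_1$ and $p_4$, and use $F(-y)=\overline{F(y)}$. Both sides then become integrals over $p_1+p_2=p_3+p_4$. With $y_i=1/p_{i+}$, $k=p_{2-}$ and $k'=p_{3-}$, we obtain
$$\int d\Pi\;\hat T\;\overline{F(y_1)F(y_4)}\;\overline{\phi'(k'-1)}\,\phi''(k-1)=O(e^{-c\lambda}). \tag{13}$$
Here $\hat T=T(s)$ where $y_1,y_4>0$, and $\hat T=-\kappa\,\overline{T^c(u)}$ where $y_1,y_4<0$.

*Step 2: kinematics.* Put $z=y_1/k$ and $z'=y_4/k'$. Both are small on the support of the integrand. Momentum conservation reads
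$$k(1+m_1^2z)=k'(1+m_4^2z'),\qquad s=\frac{(1+m_1^2z)(1+m_2^2z)}{z}=\frac{(1+m_3^2z')(1+m_4^2z')}{z'} .$$
So $z'=z+O(z^2)$ and $k'/k=1+O(z)$ are holomorphic functions of $z$. Moreover $(p_1-p_4)^2=O(z)$, which identifies the branch $u(s)$. For either sign of $z$,
$$d\Pi=\frac{z'}{z\,(1-m_3^2m_4^2z'^2)}\;dz\,\frac{dk}{k}.$$
We use the real-analytic coordinate
$$\zeta=\frac{y_1+y_4}{k}=2z+O(z^2)=\frac2s+O(s^{-2}).$$
Then $y_1^3y_4^3\,d\Pi=k^5\zeta^6j(\zeta)\,d\zeta\,dk$, where $j$ is holomorphic near $0$ and $j(0)\ne0$. Define
$$\sigma(\zeta)=\zeta^6j(\zeta)\,\hat T,\qquad\text{so that}\qquad|\sigma(\zeta)|\le C|\zeta|^5 .$$

*Step 3: choice of the profiles.* For small $r>0$ and a constant $K$, take
$$\phi_0=\chi_N(\cdot/r),\qquad \phi'=\chi_N(\cdot/Kr),$$
$$\phi''(k-1)=c_0\,k^{-5}\,\chi_N\Big(\frac{k-1}{r}\Big)\,e^{-\lambda(k-k_0)^2/2+i\lambda\zeta_0k}.$$
Here $c_0>0$ is fixed, $|k_0-1|\le r/2$ and $|\zeta_0|\le\sqrt\delta$. We choose $K$, depending only on the masses, so that $\phi'(k'-1)=1$ on the support of the other factors in (13). We then choose $r$ with $2Kr<r_0$.

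The $j$-th derivative of $e^{-\lambda k^2/2}$ is bounded by $(\lambda j)^{j/2}$. So all three functions have order $C_r\sqrt\delta\,\lambda$, and they are profiles if $c_0$ and $\delta$ are small. Equation (13) becomes
$$\int d\zeta\,\sigma(\zeta)\int dk\;\chi_N\Big(\frac{y_1}r\Big)\chi_N\Big(\frac{y_4}r\Big)\chi_N\Big(\frac{k-1}r\Big)\,e^{-\lambda(k-k_0)^2/2-i\lambda k(\zeta-\zeta_0)}=O(e^{-c\lambda}).$$

At fixed $\zeta$, both $y_1$ and $y_4$ are linear in $k$. If $|\zeta|\ge r$ and $\sqrt\delta\le r/2$, then $N$ integrations by parts bound the inner integral by $C(C_r\sqrt\delta)^N$. This is at most $C2^{-N}$ once $\delta$ is fixed small enough.

If $|\zeta|\le r$, the first two cutoffs equal $1$ on the support of the third. The third can be removed at the cost $O(e^{-c\lambda})$. Performing the Gaussian integral, we find
$$\int_{-r}^r\sigma(\zeta)\,e^{i\lambda k_0(\zeta_0-\zeta)-\lambda(\zeta_0-\zeta)^2/2}\,d\zeta=O(e^{-c\lambda}), \tag{14}$$
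uniformly for $(\zeta_0,k_0)$ near $(0,1)$.

*Step 4: analyticity.* Consider the entire functions
$$\Phi_\lambda(Z)=\int_{-r}^r\sigma(\zeta)\,e^{i\lambda(Z-\zeta)-\lambda(Z-\zeta)^2/2}\,d\zeta .$$
For $Z=\zeta_0+i\beta$, this is $e^{-\lambda\beta+\lambda\beta^2/2}$ times the integral (14) with $k_0=1-\beta$. Hence $\Phi_\lambda$ and $\Phi_\lambda'$ decrease exponentially in $\lambda$, uniformly on a disc about $0$.

We use the standard inversion formula (cf. [14, §9.6])
$$\frac ix=\int_0^\infty\Big(1+\frac{ix}2\Big)e^{i\lambda x-\lambda x^2/2}\,d\lambda,\qquad0<\mathrm{Im}\,x<2 .$$
For $0<\mathrm{Im}\,Z<2$ it gives
$$\mathcal C(Z):=\int_{-r}^r\frac{i\,\sigma(\zeta)}{Z-\zeta}\,d\zeta=\frac12\int_0^\infty\Big(\Phi_\lambda(Z)-\frac i\lambda\Phi_\lambda'(Z)\Big)d\lambda .$$
The integrand is regular at $\lambda=0$. So the right side defines a holomorphic function $\mathcal C_+$ on a disc about $0$. By the Plemelj formula, the function $\Sigma=(\mathcal C_+-\mathcal C)/2\pi$ on the lower half-disc has the boundary values $\sigma$ almost everywhere on the diameter.

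The function $\mathcal C$ is in the Hardy space $H^2$ of the lower half-plane. Shrink the half-disc so that $\mathcal C$ has non-tangential limits at its corners. Then $\Sigma/\zeta^5$ belongs to the Smirnov class, because $\zeta^5$ is outer, and it has bounded boundary values. By Smirnov's theorem [10, §2.5] it is bounded.

The lower half-disc in $\zeta$ contains the image of $\{|s|>s_0,\ \mathrm{Im}\,s>0\}$ for large $s_0$. The function $\mathbf T=\Sigma/(\zeta^6j)$ has the required properties. $\square$

We finally specialize to the symmetric boosts and to elastic scattering, $m_4=m_1$ and $m_3=m_2$. With $\theta=\theta_1-\theta_2>0$,
$$s=m_1^2+m_2^2+2m_1m_2\cosh\theta,\qquad T(s)=2m_1m_2\sinh\theta\;S(v_1v_2\to v_3v_4;\theta),$$
where $S$ is the usual S-matrix element. As usual, negative rapidity differences are defined by hermitian conjugation:
$$S(v_3v_4\to v_1v_2;-\theta):=\overline{S(v_1v_2\to v_3v_4;\theta)} .$$

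**Theorem 5.2 (Modified Crossing).** *Let Assumptions 1 and 2 hold, and define wave functions by the boosts $V_d$, so that the symmetry acts on them by constant matrices. Then all two-particle amplitudes satisfy Theorem 5.1 with*
$$\kappa=\sqrt{d_bd_{b'}/d_ad_c}.$$
*In the elastic case there is $\theta_0$ such that $S(v_1v_2\to v_3v_4;\cdot)$ extends to a bounded holomorphic function on the half-strip $\mathrm{Re}\,\theta>\theta_0$, $0<\mathrm{Im}\,\theta<\pi$. Almost everywhere on its upper edge,*
$$S(v_1v_2\to v_3v_4;\theta)=\sqrt{\frac{d_b\,d_{b'}}{d_a\,d_c}}\;S(v_2\bar v_4\to\bar v_1v_3;i\pi-\theta). \tag{15}$$

*Proof.* Combine Proposition 2.1 with Theorem 5.1 for $w=d$. In the elastic case $u=2m_1^2+2m_2^2-s$. The shift $\theta\to\theta+i\pi$ therefore interchanges $s$ and $u$. It also reverses the sign of $\sinh\theta$, which cancels the minus sign in Theorem 5.1. Finally, $|s/\sinh\theta|$ is bounded on the half-strip. $\square$

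This is the relation (1). If the amplitudes are meromorphic in the whole physical strip, as is assumed in [6, 7], then (15) holds throughout the strip by uniqueness of analytic continuation.

The amplitudes in (15) are fixed by the symmetry in the following sense. A rapidity-dependent unitary change of basis in an irreducible multiplet, which leaves the matrices of $\mathcal S$ unchanged, is a phase by Schur's lemma. Such phases cancel if $v_1,v_4$ belong to one irreducible multiplet and $v_2,v_3$ to one as well, because $\theta_4=\theta_1$ and $\theta_3=\theta_2$.

Theorem 5.1 also explains the older amplitudes with ordinary crossing. By (3), passing from the weights $d_a$ to equal weights multiplies $S$ by
$$\Big(\frac{d_bd_{b'}}{d_ad_c}\Big)^{i\theta/2\pi},$$
and the resulting amplitude obeys crossing with $\kappa=1$. This is exactly the factor by which the traditional RSOS amplitudes differ from the symmetric ones [6, Eqs. (18), (21)]. The two sets of amplitudes describe the same scattering operator, with wave functions referred to different modular groups.

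Although this factor is a phase for real $\theta$, the quantum dimensions show up in transition probabilities.

**Corollary 5.3 (Pomeranchuk theorem for kinks).** *In the situation of Theorem 5.2, suppose that both elastic amplitudes below have limits as $\theta\to\infty$. Then*
$$d_ad_c\,\lim|S(v_1v_2\to v_3v_4;\theta)|^2=d_bd_{b'}\,\lim|S(\bar v_1v_3\to v_2\bar v_4;\theta)|^2 .$$

*Proof.* By Lindelöf's theorem, a bounded holomorphic function on a half-strip which has limits along both edges has the same limit along both. Apply this to (15). $\square$

## A Oscillatory Integrals

Let $1\le N\le L$. We say that $\phi\in C^\infty(\mathbb R)$ has *order $L$ with majorant $M_\phi$* if
$$|\phi^{(j)}(x)|\le M_\phi(x)L^j,\qquad 0\le j\le N .$$
The majorant is a constant unless stated otherwise. By the Leibniz rule, orders add under multiplication.

**Lemma A.1.** *Let $\phi$ have order $L$, and let $\rho>0$. The constants $C$ below do not depend on $N$ or $L$.*

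*i) Suppose $f$ is holomorphic and bounded by $M_f(x)$ on the disc of radius $\rho$ about each $x\in\mathrm{supp}\,\phi$. Then $f\phi$ has order $CL$ with majorant $M_fM_\phi$.*

*ii) Suppose $f$ is real on $\mathbb R$ and holomorphic, with uniformly bounded derivative, on the discs of radius $\rho$ about the points of $\mathrm{supp}(\phi\circ f)$. Then $\phi\circ f$ has order $CL$ with majorant $M_\phi\circ f$.*

*iii) Suppose $\Phi$ is real on $\mathrm{supp}\,\phi$ and holomorphic with $|\Phi'|\ge R$ on its complex $\rho$-neighbourhood. If $M_\phi$ is integrable on $\mathrm{supp}\,\phi$, then*
$$\Big|\int\phi\,e^{i\Phi}\,dx\Big|\le\Big(\frac{e^\rho L}{\rho R}\Big)^N\int_{\mathrm{supp}\,\phi}M_\phi\,dx .$$

*Proof.* Part i) follows from Cauchy's bound $|f^{(j)}|\le M_f\,j!\,\rho^{-j}\le M_f(L/\rho)^j$.

For the other parts, note that an expression involving at most $N$ derivatives of $\phi$ at $x$ is unchanged if $\phi$ is replaced by its Taylor polynomial of degree $N$ at $x$. At complex distance $\varrho$ from $x$, this polynomial is bounded by $M_\phi(x)e^{L\varrho}$. Cauchy's estimate on a disc of radius $\rho j/L$ then gives ii).

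For iii), integrate by parts $N$ times. This replaces $\phi$ by $D^N\phi$, where $D\phi=i(\phi/\Phi')'$. Estimate $D^l\phi$, $l=0,\dots,N$, successively on the discs of radii $\rho(N-l)/L$ about $x$. The initial bound is $M_\phi(x)e^{\rho N}$, and each step costs a factor $L/(\rho R)$. $\square$
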